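\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{BU}{Borsuk--Ulam theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\mcS}{\mathcal{S}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}

\begin{document}

\begin{center}
{\LARGE\sffamily A shooting method for some singular\\[3pt] stochastic elliptic PDEs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\begin{minipage}{0.85\textwidth}
\footnotesize
\textbf{\textsf{Abstract.}} Let $H=\Delta+\xi$ be the Anderson operator on a closed surface $\mcS$, with $\xi$ a white noise. Bailleul, Eulry \& Robert proved that the superlinear equation
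\[
(-H+a)u=f(\cdot,u),\qquad a\in L^p(\mcS),\quad p>1,
\]
has a non-zero weak solution, and solutions of arbitrarily large energy when $f$ is odd. We obtain both theorems from one short argument. We follow the gradient flow of the squared positive part of the energy, and the Borsuk--Ulam theorem selects a trajectory that accumulates at a solution. The proof uses no heat kernel estimate, no deformation lemma and no minimax theorem.

\medskip

\textbf{\textsf{R\'esum\'e.}} Bailleul, Eulry et Robert ont montr\'e que l'\'equation surlin\'eaire ci-dessus, o\`u $H$ est l'op\'erateur d'Anderson d'une surface ferm\'ee, poss\`ede une solution faible non nulle, et des solutions d'\'energie arbitrairement grande si $f$ est impaire. Nous tirons ces deux th\'eor\`emes d'un m\^eme argument de tir, fond\'e sur le flot de gradient du carr\'e de la partie positive de l'\'energie et sur le th\'eor\`eme de Borsuk--Ulam.
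\end{minipage}
\end{center}

\bigskip

\section{Introduction}

Fix a closed Riemannian surface $\mcS$ and a white noise $\xi$ on it, that is, a centered Gaussian random distribution whose covariance is the scalar product of $L^2(\mcS)$. The H\"older regularity of $\xi$ is just below $-1$, which is too low for the \emph{Anderson operator}
\[
H=\Delta+\xi
\]
to be defined by classical means. After renormalization it makes sense as a random self-adjoint operator. This was shown on tori by Allez \& Chouk \cite{AC}, Labb\'e \cite{Labbe} and Gubinelli, Ugurcan \& Zachhuber \cite{GUZ}, and on surfaces by Mouzard \cite{Mouzard} and Bailleul, Dang \& Mouzard \cite{BDM}. Mouzard \& Ouhabaz \cite{MO} later gave a short construction through the quadratic form.

\smallskip

This work is about the equation
\begin{equation}\label{EqMain}
-Hu+au=f(\cdot,u),
\end{equation}
where the potential $a\in L^p(\mcS)$, $p>1$, has arbitrary size and sign and $f$ is superlinear. Related equations with a power nonlinearity were solved by constrained minimization by Zhang \& Duan \cite{ZD} and Mackowiak \cite{Mackowiak}. The two main theorems of Bailleul, Eulry \& Robert \cite{BER} say that \eqref{EqMain} has a non-zero weak solution, and that it has solutions of arbitrarily large energy if $f$ is odd. Their proof first diagonalizes $-H+a$, using Gaussian heat kernel bounds, the Kato class and Stein interpolation. It then applies Rabinowitz' linking theorem \cite{Rabinowitz} for existence and Bartsch's fountain theorem \cite{Bartsch} for multiplicity. Behind these two theorems stand pseudo-gradient fields, a deformation lemma in a plain and an equivariant form, two minimax classes and two topological arguments; see \cite[Chapters 2 and 3]{Willem}.

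\smallskip

We give one proof of both results that needs none of this machinery. H\"older's inequality absorbs the potential into the norm. We then run the gradient flow of $\frac12(\Phi^+)^2$, where $\Phi$ is the energy. This flow is global because it descends a non-negative function, and it does not move the points where $\Phi\leq0$. Suppose that it is odd on the span of the first $n$ eigenfunctions of $-H+a$, and that these include all those with non-positive eigenvalue. Then the Borsuk--Ulam theorem provides a trajectory that stays above a positive energy level, which grows to infinity with $n$, and this trajectory accumulates at a solution. If $f$ is odd the flow is odd everywhere, so every large $n$ is allowed. For a general $f$ \emph{the flow is still odd on the span of the eigenfunctions with non-positive eigenvalue, because it is the identity there}. Apart from the construction of $H$ and Sobolev embeddings, we quote only the spectral theorem for compact operators, the Cauchy--Lipschitz theorem and the Borsuk--Ulam theorem.

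\smallskip

The ingredients have a history, and our contribution is to combine them so that the general theory is not needed. The estimates on $\Phi$ are of the type introduced by Ambrosetti \& Rabinowitz \cite{AR}, and versions of them are in \cite{BER,Willem}. Our use of the Borsuk--Ulam theorem is the intersection argument of the symmetric mountain pass theorem \cite[Chapter 9]{Rabinowitz}. Extending a map oddly from a half-space is a classical device, which H.~Li \cite[Section 3.2]{Li} applies on a half-disc to find a sign-changing solution. Looking for a trajectory that never leaves a region goes back to Wa\.zewski; for its use in critical point theory see Liu \& Sun \cite{LiuSun}, Barutello \& Terracini \cite{BT} and Li, Shi \& Song \cite{LSS}.

\smallskip

Section \ref{SectionAnderson} contains the linear preliminaries. Section \ref{SectionWeak} proves Theorems \ref{ThmExistence} and \ref{ThmMultiplicity}, which are Theorems 12 and 13 of \cite{BER}; we follow the numbering of the arXiv version. Section \ref{SectionChoquard} deals in a few lines with the remaining existence theorem of \cite{BER}, on the Choquard--Pekar equation.

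\medskip

\noindent\textbf{\textsf{Notation --}} \emph{Functions are real-valued, $\int$ is the integral over $\mcS$ for the volume measure, and $\|\cdot\|_q$ is the norm of $L^q(\mcS)$. We write $s^\pm=\max(\pm s,0)$.}

\section{The Anderson operator with a potential}
\label{SectionAnderson}

\subsection{The energy space}

The construction of $H$ gives almost surely the following; see \cite[Section 2]{Mouzard}. There is a constant $c$ such that $-H+c$ is positive definite, and the completion $\scrE$ of the domain of $H$ for the norm
\[
\|u\|_\scrE^2:=\big\langle(-H+c)u,u\big\rangle_{L^2}
\]
is dense in $L^2(\mcS)$ and continuously embedded in $H^s(\mcS)$ for all $s<1$. We fix such a realization of the noise. All we keep of it is the following consequence of the Rellich--Kondrachov theorem.

\smallskip

\begin{itemize}
\item[\textbf{\textsf{(E)}}] \emph{The Hilbert space $\scrE$ is infinite dimensional and compactly embedded in $L^q(\mcS)$ for all $1\leq q<\infty$.}
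\end{itemize}

\subsection{Absorbing the potential}

Fix $a\in L^p(\mcS)$ with $p>1$. Since $\mcS$ has finite volume we may assume $p<\infty$.

\begin{lem}\label{LemNorm}
For $N>0$ large enough,
\[
\langle u,v\rangle:=\langle u,v\rangle_\scrE+\int(a-c+N)uv
\]
is a scalar product on $\scrE$ whose norm $\|\cdot\|$ is equivalent to $\|\cdot\|_\scrE$.
\end{lem}

\begin{proof}
For $b\in L^p(\mcS)$, H\"older's inequality and \textbf{\textsf{(E)}} give
\[
\int|b|u^2\leq\|b\|_p\|u\|_{2p/(p-1)}^2\leq C\|b\|_p\|u\|_\scrE^2 .
\]
The choice $b=a-c+N$ bounds $\langle u,u\rangle$ from above. The function $b=(a-c+N)^-$ tends to $0$ in $L^p(\mcS)$ as $N\to\infty$, by dominated convergence, so $\langle u,u\rangle\geq\frac12\|u\|_\scrE^2$ for large $N$.
\end{proof}

We fix such an $N$. From now on gradients and orthogonality in $\scrE$ refer to $\langle\cdot,\cdot\rangle$. By \textbf{\textsf{(E)}}, the form $\int uv$ is represented on $\scrE$ by a compact, self-adjoint, positive and injective operator. The spectral theorem gives an orthonormal basis $(e_i)_{i\geq1}$ of $\scrE$ and numbers $\kappa_1\geq\kappa_2\geq\dots>0$, tending to $0$, such that
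\[
\|u\|_2^2=\sum_{i\geq1}\kappa_i\langle u,e_i\rangle^2 .
\]
(Thus $e_i$ is an eigenfunction of $-H+a$, with eigenvalue $\kappa_i^{-1}-N$.) Let $\scrE_n$ be the span of $e_1,\dots,e_n$, with $\scrE_0=\{0\}$, and let $m\geq0$ be the number of indices $i$ with $N\kappa_i\geq1$. Then $N\kappa_{m+1}<1$ and
\begin{equation}\label{EqSpectral}
\|u\|^2\leq N\|u\|_2^2\quad\text{on }\scrE_m,\qquad\qquad \|u\|_2^2\leq\kappa_{m+1}\|u\|^2\quad\text{on }\scrE_m^\perp .
\end{equation}

\section{Weak solutions of the semilinear equation}
\label{SectionWeak}

Let $f\in C^1(\mcS\times\bbR)$ and $F(x,z):=\int_0^zf(x,s)\,ds$. Throughout this section we make the following \textbf{\textsf{Assumption (A)}}, in which all bounds and limits are uniform in $x\in\mcS$.

\smallskip

\begin{itemize}
\item \emph{For some $\ell>2$ we have $|f(x,z)|\lesssim1+|z|^{\ell-1}$ and $|\partial_zf(x,z)|\lesssim1+|z|^{\ell-2}$. Moreover $f(x,z)=o(z)$ as $z\to0$.}
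\item \emph{We have $F\geq0$, and for some $k>0$ and $\gamma>2$,}
\[
0<\gamma F(x,z)\leq zf(x,z)\qquad\text{whenever }|z|\geq k .
\]
\end{itemize}

The second item makes $s\mapsto s^{-\gamma}F(x,\pm s)$ non-decreasing on $[k,\infty)$, and $\min_xF(x,\pm k)>0$. This gives the lower bound below, and the first item gives the upper bound: there are $c_1,c_2>0$, and for each $\theta>0$ a constant $C_\theta>0$, such that
\begin{equation}\label{EqF}
c_1|z|^\gamma-c_2\leq F(x,z)\leq\frac\theta2z^2+C_\theta|z|^\ell\qquad\text{on }\mcS\times\bbR .
\end{equation}

\begin{rem}
The strict inequality $0<F$ is not displayed in Assumption (A) of \cite{BER}, but it is used there. Their inequality (3.7) is the lower bound in \eqref{EqF}, which forces $F>0$ for large $|z|$. It cannot be left out, since for $f=0$ and $a=c$ the only solution of \eqref{EqMain} is $0$.
\end{rem}

Set $g(x,z):=f(x,z)+Nz$ and $G(x,z):=F(x,z)+\frac N2z^2$. The energy of $u\in\scrE$ is
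\[
\Phi(u):=\frac12\|u\|_\scrE^2+\frac12\int(a-c)u^2-\int F(\cdot,u)=\frac12\|u\|^2-\int G(\cdot,u).
\]
By \eqref{EqF} we have $\Phi(u)\leq\frac12\|u\|^2-c_1\|u\|_\gamma^\gamma+C$. Norms are equivalent in finite dimension and $\gamma>2$, so
\begin{equation}\label{EqBounded}
\{u\in\scrE_n\,;\,\Phi(u)\geq0\}\ \text{ is bounded for every }n .
\end{equation}

\begin{lem}\label{LemGradient}
The formula $\langle K(u),v\rangle=\int g(\cdot,u)v$ defines a map $K:\scrE\to\scrE$ such that
\begin{equation}\label{EqLipschitz}
\|K(u)-K(u')\|\lesssim\big(1+\|u\|+\|u'\|\big)^{\ell-2}\|u-u'\|_\ell .
\end{equation}
The energy is $C^1$, with $\nabla\Phi(u)=u-K(u)$. Both $\Phi$ and $\nabla\Phi$ are Lipschitz on bounded sets.
\end{lem}

\begin{proof}
Since $|\partial_zg|\lesssim(1+|z|)^{\ell-2}$, H\"older's inequality with exponents $\frac{\ell}{\ell-2},\ell,\ell$ gives
\[
\int\big|g(\cdot,u)-g(\cdot,u')\big|\,|v|\lesssim\big(1+\|u\|_\ell+\|u'\|_\ell\big)^{\ell-2}\|u-u'\|_\ell\,\|v\|_\ell .
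\]
As $g(\cdot,0)=0$ and $\|\cdot\|_\ell\lesssim\|\cdot\|$, the map $K$ is well defined and satisfies \eqref{EqLipschitz}. The other claims follow from \eqref{EqLipschitz} and the identity $\Phi(u+v)-\Phi(u)=\int_0^1\langle u+sv-K(u+sv),v\rangle\,ds$.
\end{proof}

\begin{defn}
As in \cite{BER}, a \textbf{\textsf{weak solution}} of \eqref{EqMain} is a point $u\in\scrE$ where $\nabla\Phi(u)=0$.
\end{defn}

\subsection{The shooting strategy}

Consider in $\scrE$ the gradient flow of $\frac12(\Phi^+)^2$,
\[
\dot u=-\Phi^+(u)\,\nabla\Phi(u).
\]
The vector field is Lipschitz on bounded sets by Lemma \ref{LemGradient}. Along a solution we have $\frac{d}{dt}\frac12\Phi^+(u)^2=-\|\dot u\|^2$, so $\|u(t)-u(0)\|\leq\sqrt t\,\Phi^+(u(0))$ by the Cauchy--Schwarz inequality, and there is no blow-up. The Cauchy--Lipschitz theorem therefore gives continuous maps $\varphi_t:\scrE\to\scrE$, $u(0)\mapsto u(t)$, for all $t\geq0$. They satisfy
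\begin{equation}\label{EqDecay}
\frac{d}{dt}\Phi(\varphi_tv)=-\Phi^+(\varphi_tv)\,\|\nabla\Phi(\varphi_tv)\|^2\leq0
\end{equation}
and
\begin{equation}\label{EqFrozen}
\varphi_tv=v\qquad\text{whenever }\Phi(v)\leq0 .
\end{equation}

We choose the initial condition with the help of the following classical statement; see for instance \cite[Section 4]{Deimling}.

\begin{BU}
If $U\subset\bbR^{n+1}$ is a bounded open set with $0\in U=-U$, then every odd continuous map from $\partial U$ to $\bbR^n$ has a zero.
\end{BU}

\begin{prop}\label{PropShooting}
Let $n\geq0$ and $r,\sigma>0$. Assume that $\Phi\geq\sigma$ on $\Sigma:=\{u\in\scrE_n^\perp\,;\,\|u\|=r\}$ and that the restriction of every $\varphi_t$ to $\scrE_n$ is odd. Then some $v\in\scrE_{n+1}$ satisfies $\Phi(\varphi_tv)\geq\sigma$ for all $t\geq0$.
\end{prop}

\begin{proof}
By \eqref{EqDecay} and \eqref{EqBounded}, the closed sets $A_t:=\{v\in\scrE_{n+1}\,;\,\Phi(\varphi_tv)\geq\sigma\}$ decrease with $t$ and are compact. It is thus enough to show that each of them is non-empty. Fix $t$ and define $h:\scrE_{n+1}\to\scrE$ by
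\[
h(v):=\begin{cases}\varphi_t(v)&\text{if }\langle v,e_{n+1}\rangle\geq0,\\ -\varphi_t(-v)&\text{if }\langle v,e_{n+1}\rangle\leq0.\end{cases}
\]
The two formulas agree on $\scrE_n$ by assumption, so $h$ is continuous and odd. By \eqref{EqBounded} and \eqref{EqFrozen}, $h(v)=v$ outside a ball. Hence $U:=\{v\in\scrE_{n+1}\,;\,\|h(v)\|<r\}$ is open and bounded, with $0\in U=-U$, and $\|h\|=r$ on $\partial U$. By the Borsuk--Ulam theorem, the orthogonal projection of $h$ on $\scrE_n$ vanishes at some $v\in\partial U$. This means that $h(v)\in\Sigma$. Since $\Sigma=-\Sigma$, we may replace $v$ by $-v$ if necessary and assume $\langle v,e_{n+1}\rangle\geq0$. Then $\varphi_tv\in\Sigma$, so $v\in A_t$.
\end{proof}

\subsection{Compactness along a trajectory}

A trajectory of this kind always leads to a solution.

\begin{prop}\label{PropLimit}
If $\Phi(\varphi_tv)\geq\sigma>0$ for all $t\geq0$, then \eqref{EqMain} has a weak solution $u$ with $\Phi(u)\geq\sigma$.
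\end{prop}

\begin{proof}
By \eqref{EqDecay} we have $\sigma\int_0^\infty\|\nabla\Phi(\varphi_tv)\|^2dt\leq\Phi(v)$. So the trajectory contains points $u_j$ with $\nabla\Phi(u_j)\to0$ and $\sigma\leq\Phi(u_j)\leq\Phi(v)$. Fix $\beta\in(2,\gamma)$. For $|z|\geq k$, Assumption \textbf{\textsf{(A)}} gives
\[
zg-\beta G\geq(\gamma-\beta)F-\Big(\frac\beta2-1\Big)Nz^2 ,
\]
so by \eqref{EqF} the continuous function $zg-\beta G$ is bounded below on $\mcS\times\bbR$. Therefore
\[
\beta\Phi(u_j)-\langle\nabla\Phi(u_j),u_j\rangle=\Big(\frac\beta2-1\Big)\|u_j\|^2+\int\big(u_j\,g(\cdot,u_j)-\beta G(\cdot,u_j)\big)\geq\Big(\frac\beta2-1\Big)\|u_j\|^2-C .
\]
The left side is at most $\beta\Phi(v)+\|u_j\|$ for large $j$, so $(u_j)$ is bounded in $\scrE$. By \textbf{\textsf{(E)}} a subsequence converges in $L^\ell(\mcS)$. Along it $K(u_j)$ is a Cauchy sequence in $\scrE$, by \eqref{EqLipschitz}, so $u_j=K(u_j)+\nabla\Phi(u_j)$ converges in $\scrE$. Its limit $u$ satisfies $\nabla\Phi(u)=0$ and $\Phi(u)\geq\sigma$.
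\end{proof}

\subsection{Existence and multiplicity}

A single estimate provides the spheres $\Sigma$ for both theorems.

\begin{lem}\label{LemSpheres}
There are $\delta>0$ and positive numbers $(r_n)_{n\geq m}$, tending to infinity, such that $\Phi(u)\geq\delta r_n^2$ whenever $u\in\scrE_n^\perp$ and $\|u\|=r_n$.
\end{lem}

\begin{proof}
Let $\varepsilon_n>0$ be the supremum of $\|u\|_\ell^\ell$ over the unit sphere of $\scrE_n^\perp$. Any sequence of unit vectors $u_n\in\scrE_n^\perp$ tends weakly to $0$, hence tends to $0$ in $L^\ell(\mcS)$ by \textbf{\textsf{(E)}}. So $\varepsilon_n\to0$. Choose $\theta>0$ so small that $4\delta:=1-(N+\theta)\kappa_{m+1}>0$. For $n\geq m$ and $u\in\scrE_n^\perp\subset\scrE_m^\perp$, the bounds \eqref{EqF} and \eqref{EqSpectral} give
\[
\Phi(u)\geq\frac12\|u\|^2-\frac{N+\theta}{2}\|u\|_2^2-C_\theta\|u\|_\ell^\ell\geq2\delta\|u\|^2-C_\theta\varepsilon_n\|u\|^\ell .
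\]
It remains to define $r_n$ by $C_\theta\varepsilon_nr_n^{\ell-2}=\delta$.
\end{proof}

\begin{thm}\label{ThmExistence}
Let $a\in L^p(\mcS)$ with $p>1$, and let $f$ satisfy Assumption \textbf{\textsf{(A)}}. Then \eqref{EqMain} has a non-zero weak solution in $\scrE$.
\end{thm}

\begin{proof}
Since $F\geq0$, \eqref{EqSpectral} shows that $\Phi\leq0$ on $\scrE_m$. By \eqref{EqFrozen} each $\varphi_t$ is the identity on $\scrE_m$, hence is odd there. Lemma \ref{LemSpheres} and Propositions \ref{PropShooting} and \ref{PropLimit}, with $n=m$, give a weak solution $u$ with $\Phi(u)\geq\delta r_m^2>0=\Phi(0)$.
\end{proof}

\begin{thm}\label{ThmMultiplicity}
If moreover $f(x,-z)=-f(x,z)$ for all $x,z$, then \eqref{EqMain} has a sequence of weak solutions $u_n\in\scrE$ with $\Phi(u_n)\to+\infty$.
\end{thm}

\begin{proof}
Now $\Phi$ is even, so the vector field $\Phi^+\nabla\Phi$ is odd, and by uniqueness each $\varphi_t$ is odd on all of $\scrE$. The same three statements give, for every $n\geq m$, a weak solution $u_n$ with $\Phi(u_n)\geq\delta r_n^2$.
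\end{proof}

In Theorem 13 of \cite{BER} the equation is displayed as $Hu=au+f(\cdot,u)$. This is a misprint for \eqref{EqMain}, which is the equation treated in its proof and in its corollary. With the displayed sign, the choice $a=c$ and $f(x,z)=z^3$ would leave only the zero solution.

For $q>0$ the odd function $z|z|^q$ satisfies Assumption \textbf{\textsf{(A)}} with $\ell=\gamma=q+2$, which gives the model case.

\begin{cor}
If $q>0$ and $a\in L^p(\mcS)$ with $p>1$, the weak solutions of $-Hu+au=u|u|^q$ form an infinite set.
\end{cor}

\begin{rem}
The proofs use only that $\scrE$ is infinite dimensional and embeds compactly in $L^\ell$ and continuously in $L^{2p/(p-1)}$; note that $\gamma\leq\ell$ by \eqref{EqF}. On $\bbT^3$ the form domain of the Anderson operator is $e^ZH^1(\bbT^3)$ for a continuous random function $Z$, with norm equivalent to $\|e^{-Z}u\|_{H^1}$ \cite[Section 3]{MO}. So Theorems \ref{ThmExistence} and \ref{ThmMultiplicity} also hold on $\bbT^3$ when $\ell<6$ and $p\geq3/2$.
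\end{rem}

\section{The Choquard--Pekar equation}
\label{SectionChoquard}

Theorem 16 of \cite{BER} asserts, by means of self-dual functionals, that the equation
\begin{equation}\label{EqChoquard}
(-H+c+a)u=\big(w\star|u|^p\big)|u|^{q-2}u
\end{equation}
on $\bbT^2$ has a weak solution under the hypotheses of the next statement. Under these hypotheses the solution can be identified directly.

\begin{prop}
Let $p\geq1$ and $q>1$, let $a$ be bounded and positive, and let $w\in L^1(\bbT^2)$ be non-positive. Then $u=0$ is a weak solution of \eqref{EqChoquard}, and it is the only one in $\scrE$.
\end{prop}

\begin{proof}
Both sides of \eqref{EqChoquard} vanish at $u=0$, since $q>1$. Testing the equation against a solution $u\in\scrE$ gives
\[
\|u\|_\scrE^2+\int au^2=\int\big(w\star|u|^p\big)|u|^q\leq0,
\]
where the last integral is finite by Young's inequality and \textbf{\textsf{(E)}}. Hence $u=0$.
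\end{proof}

\end{document}
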